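# Connection formulas for Selberg type integrals of higher rank and multivariable $q$-Racah polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mimachi showed that the connection coefficients of the Selberg type integral attached to $\mathfrak{sl}_2$ are $q$-Racah polynomials. We solve the connection problem for a Fuchsian system of rank $\binom{m+k}{k}$, with one more continuous parameter, which for $k=1$ is Mimachi's equation. The coefficients are the $k$-variable $q$-Racah polynomials of Koornwinder type, with all their parameters free, and every constant is explicit. The system governs Selberg type integrals attached to $\mathfrak{sl}_{2k}$, $\mathfrak{sp}_{2k}$, $\mathfrak{so}_N$ and $E_7$.

## 1. Introduction

### 1.1 Previous results

The integral
$$\int\prod_{i<j}(t_j-t_i)^g\prod_{i=1}^m t_i^{a_0}(1-t_i)^{b_0}(t_i-z)^{c_0}\,dt \tag{1}$$
satisfies a Fuchsian equation of order $m+1$. Extending work of Dotsenko and Fateev [DF], Mimachi [M1, Theorems 2.3, 2.8] proved that its connection coefficients are $q$-Racah polynomials times products of sines. Forrester and Rains [FR] computed another connection matrix for the same equation. Irreducibility and confluence for $m=2$ are treated in [M2] and [Ad].

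With more marked points, the recoupling coefficients of $U_q(\mathfrak{sl}_2)$ computed in [GIV] are products of one-variable $q$-Racah polynomials. In higher rank, the Drinfeld–Kohno theorem relates connection matrices to quantum $6j$-symbols but does not evaluate them. The known evaluations for symmetric representations again give one-variable polynomials [MMS, AMS]. For rectangular representations, multiple sums were proposed in [Mo]. Oshima [Os] found connection formulas for rigid equations, but the systems below are generically not rigid in rank at least 3.

We extend Mimachi's theorem to arbitrary rank. The answer is given by the $BC_k$ polynomials of Koornwinder, van Diejen and Stokman [Ko, vDS]. To my knowledge these have not previously been obtained as connection coefficients of a differential equation. An analogue on the punctured torus is Kirillov's formula for the modular $S$-matrix in terms of Macdonald polynomials [Ki].

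### 1.2 The main theorem

Fix integers $k,m\ge1$ and complex parameters $a,b,c,\theta,\hbar$. **A hat denotes the interchange $a\leftrightarrow b$.**

Let $\mathcal P$ be the space of symmetric polynomials in $w_1,\dots,w_k$ of degree at most $m$ in each variable. Put $\vartheta_i=w_i\partial/\partial w_i$ and $(\iota p)(w)=(w_1\cdots w_k)^mp(1/w)$. Define operators on $\mathcal P$ by
$$B=\sum_i\Big(\vartheta_i(\vartheta_i+b+c-1)+w_i(m-\vartheta_i)(\vartheta_i+b)\Big)+2\theta\sum_{i\ne j}\frac{w_j(1-w_i)}{w_i-w_j}\vartheta_i,\qquad A=\iota\hat B\iota .$$
We study the system
$$\frac{d\Psi}{dz}=\hbar\Big(\frac Az+\frac B{z-1}\Big)\Psi,\qquad \Psi(z)\in\mathcal P. \tag{2}$$

Let $\Lambda$ be the set of partitions in the rectangle $(m^k)$, and let $\lambda^c=(m-\lambda_k,\dots,m-\lambda_1)$. The box $(i,j)$ has content $\chi=j-1-\theta(i-1)$. Put $M=m-1-\theta(k-1)$ and
$$\tau_0=\tfrac{a+c-1}2-\theta(k-1),\quad \tau_1=-m-\tfrac{a+c-1}2,\quad \tau_2=\tfrac{c-a+1}2,\quad \tau_3=\tau_0+b+m,$$
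$$x_i(\lambda)=\tau_0+\theta(k-i)+\lambda_i .$$
Indices $r,r'$ run over $\pm1,\dots,\pm k$. We set $x_{-i}=-x_i$ and $\varepsilon_{-i}=-\varepsilon_i$, where the $\varepsilon_i$ are the unit vectors.

For a function $f$ of one variable put
$$g_1(u)=\frac{\prod_{j=0}^3f(u+\tau_j)}{f(2u)f(2u+1)},\qquad g_2(u)=\frac{f(u+\theta)}{f(u)},\qquad g_j^*(u)=\frac{g_j(u)}{g_j(-u-1)},$$
$$v_r^f(x)=g_1(x_r)\prod_{r'\ne\pm r}g_2(x_r+x_{r'}),$$
$$W^f_\lambda=\prod_{\square\in(m^k)}\frac{f(-a-\chi)}{f(-a-c-\chi)}\ \prod_{\square\in\lambda}g_1^*\big(\tfrac{a+c-1}2+\chi\big)\ \prod_{i<j,\ \pm}\ \prod_{n=0}^{\lambda_i\pm\lambda_j-1}g_2^*\big(x_i(\emptyset)\pm x_j(\emptyset)+n\big). \tag{3}$$
Since $g_j^*(-u-1)=1/g_j^*(u)$, we have, for $\lambda,\lambda+\varepsilon_r\in\Lambda$,
$$W^f_{\lambda+\varepsilon_r}/W^f_\lambda=v^f_r(x(\lambda))\big/v^f_{-r}(x(\lambda)+\varepsilon_r). \tag{4}$$
We also write $W^f$ for the diagonal matrix with entries $W^f_\lambda$. We use
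$$\gamma(u)=\Gamma(1+\hbar u),\qquad \bar\gamma(u)=\gamma(-u),\qquad [u]=\frac{\sin\pi\hbar u}{\pi\hbar}=\frac{u}{\gamma(u)\bar\gamma(u)} .$$
The superscript $q$ means $f(u)=[u]$, and no superscript means $f(u)=u$.

We shall see that $A$ has an eigenbasis of Jacobi polynomials $e_\lambda$, normalized by $e_\lambda(0)=1$, with eigenvalues
$$E_\lambda=\sum_{\square\in\lambda}(a+c+2\chi).$$
Then $e'_\mu=\iota\hat e_\mu$ is an eigenbasis of $B$. On $0<z<1$ define the Frobenius solutions
$$I_\lambda=W_\lambda^\gamma\,z^{\hbar E_\lambda}\big(e_\lambda+O(z)\big),\qquad J_\mu=\hat W_\mu^\gamma\,(1-z)^{\hbar\hat E_\mu}\big(e'_\mu+O(1-z)\big).$$

Write $q^u=e^{2\pi i\hbar u}$. Let $p_\mu$ be the Koornwinder polynomial with parameters $q$, $t=q^\theta$ and $t_j=q^{\tau_j}$. Since $t_0t_1t^{k-1}=q^{-m}$, it is a multivariable $q$-Racah polynomial. Put
$$R_{\lambda\mu}=p_\mu(q^{x(\lambda)})\big/p_\mu(q^{x(\emptyset)}).$$

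**Theorem 1.** *For generic $a,b,c,\theta,\hbar$, and also for each fixed $\theta>0$ and generic $a,b,c,\hbar$,*
$$\boxed{\,I_\lambda=(-1)^{km}\sum_{\mu\in\Lambda}R_{\lambda\mu}\,\hat W^q_\mu\,J_\mu\qquad(\lambda\in\Lambda).\,}$$

In §8 we deduce the connection between $0$ and $\infty$ and the invariant Hermitian form, and we recover Mimachi's formula as the case $k=1$.

### 1.3 The integrals

Let $\mathfrak g$ be a simple Lie algebra, with long roots of squared length 2. Let $\alpha_*$ be a long simple root with fundamental weight $\omega$. Given $\beta=\sum d_j\alpha_j$, take variables $t_i$ coloured by simple roots $\alpha(i)$, with $d_j$ of colour $\alpha_j$. The Selberg type integral of Schechtman and Varchenko is
$$\int\prod_{i<j}(t_i-t_j)^{\hbar(\alpha(i),\alpha(j))}\prod_{\alpha(i)=\alpha_*}t_i^{\hbar\ell_0}(t_i-1)^{\hbar\ell_1}(t_i-z)^{\hbar\ell_z}\ \mathbf v(t)\,dt. \tag{5}$$
Here $\mathbf v(t)$ is the sum, over all distributions of the variables into three ordered lists, of the tensor product over $\zeta=0,z,1$ of
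$$\frac{f_{\alpha(i_1)}\cdots f_{\alpha(i_p)}v_\zeta}{(t_{i_1}-t_{i_2})\cdots(t_{i_p}-\zeta)},$$
where $v_\zeta$ is the highest vector of the irreducible module of highest weight $-\ell_\zeta\omega$.

By [SV], the integral over any flat family of twisted cycles is a singular vector of weight $-(\ell_0+\ell_1+\ell_z)\omega-\beta$, and it solves the Knizhnik–Zamolodchikov equation
$$\Psi'=\hbar\big(\Omega_{z0}/z+\Omega_{z1}/(z-1)\big)\Psi. \tag{6}$$
The Casimir tensors $\Omega$ are shifted to vanish on the product of highest vectors.

**Theorem 2.** *Let the $\ell_\zeta$ be generic. In the following cases (6) is isomorphic to (2), up to adding scalars to $A$ and $B$.*

*(i) $\mathfrak g$ is the conformal algebra of a simple Jordan algebra of rank $k$ and Peirce constant $d$, the root $\alpha_*$ defines its 3-grading, and $\beta=2m\omega$. Then $\theta=d/2$ and $(a,b,c)=(\ell_0,\ell_1,\ell_z)$. The possibilities are:*

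| $\mathfrak g$ | $\mathfrak{sp}_{2k}$ | $\mathfrak{sl}_{2k}$ | $\mathfrak{so}_{4k}$ | $E_7$ ($k=3$) | $\mathfrak{so}_{d+4}$ ($k=2$) |
|---|---|---|---|---|---|
| $\theta$ | $1/2$ | $1$ | $2$ | $4$ | $d/2$ |

*(ii) $\mathfrak g=\mathfrak{sl}_{2k}$, $\alpha_*=\alpha_k$, $n\in\mathbb Z_{\ge0}$, and for $1\le j\le k$,*
$$d_j=jm+(j-1)kn,\qquad d_{2k-j}=j\big(m+(k-1)n\big).$$
*Then $\theta=n+1$ and $(a,b,c)=(\ell_0,\ell_1,\ell_z)+n(k-1)(1,1,1)$.*

Thus Theorem 1 connects the local expansions of all these integrals. For $k\ge2$ the local bases are specified by their leading terms, and I do not construct individual cycles for them. On representing solutions of (6) by cycles, see [Va, BBM].

## 2. Quoted results

Let $(T_rg)(x)=g(x+\varepsilon_r)$, and put
$$L^f=\sum_rv_r^f(x)(T_r-1),\qquad S=\sum_ix_i^2 .$$
If $\lambda\in\Lambda$ and $\lambda+\varepsilon_r\notin\Lambda$, then a numerator factor of $v_r(x(\lambda))$ vanishes. So $L$ and $L^q$ act on functions on $\Lambda$.

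**(A) $q$-Racah polynomials.** The column $\mu$ of $R$ is an eigenvector of $L^q$, with eigenvalue $\sum_i([\hat x_i(\mu)]^2-[\hat x_i(\emptyset)]^2)$ [Ko]. This eigenvalue tends to $\hat E_\mu$ as $\hbar\to0$. Moreover
$$\hat R=R^T,\qquad R^TW^qR\,\hat W^q=1. \tag{7}$$
The first identity is duality [Sa]. The second combines the orthogonality and norm formulas of [vDS] with the summation of [vD2],
$$\sum_{\lambda\in\Lambda}\frac{W^q_\lambda}{W^q_\emptyset}=\prod_{\square\in(m^k)}\frac{[a+c+\chi][b+c+\chi]}{[a+\chi][b+\chi]}.$$
The self-duality restriction in the original norm formulas is removed by [Sa].

**(B) Jacobi polynomials** [vD1, §§3, 6]. Put
$$\mathcal D_n=\sum_iw_i^n\partial_i^2+2\theta\sum_{i\ne j}\frac{w_i^n}{w_i-w_j}\partial_i,\qquad \mathcal E_n=\sum_iw_i^n\partial_i .$$
The $BC_k$ Jacobi polynomial $P_\nu$, with $P_\nu(0)=1$, is an eigenfunction of
$$\mathcal D_2-\mathcal D_1+(2\tau_1+1)\mathcal E_1-(\tau_1+\tau_2)\mathcal E_0 .$$
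Its eigenvalue is $\sum y_i^2+\text{const}$, where $y_i=\tau_1+\theta(k-i)+\nu_i$. It satisfies
$$-\Big(\sum_iw_i\Big)P_\nu=\sum_r\frac{v_r(y)}{(y_r+\tau_0)(y_r+\tau_3)}\,(P_{\nu+\varepsilon_r}-P_\nu). \tag{8}$$

**(C) The associator** [Dr]. Let $G_0\sim z^{\hbar X}$ and $G_1\sim(1-z)^{\hbar Y}$ solve $G'=\hbar(X/z+Y/(z-1))G$, and define $\Phi$ by $G_0=G_1\Phi(X,Y)$. Then $\Phi$ is a universal power series in $\hbar X,\hbar Y$. It is unchanged if an element commuting with both $X$ and $Y$ is added to either. For matrices it converges for small $\hbar$, and
$$\Phi(X,Y)^{-1}=\Phi(Y,X)=\Phi(-X^T,-Y^T)^T,\qquad\det\Phi=1 .$$
Suppose that $t_{ij}=t_{ji}$ satisfy $[t_{ij},t_{pl}]=[t_{ij},t_{il}+t_{jl}]=0$ for distinct indices in $\{1,2,3,4\}$. Then the pentagon identity holds:
$$\Phi(t_{12},t_{23}+t_{24})\Phi(t_{13}+t_{23},t_{34})=\Phi(t_{23},t_{34})\Phi(t_{12}+t_{13},t_{24}+t_{34})\Phi(t_{12},t_{23}). \tag{9}$$

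## 3. The matrix of $B$

Put $\theta'=\theta(k-1)$, $c_1=2\tau_1+1$, $c_0=-\tau_1-\tau_2$, $p=\sum w_i$ and $H=\mathcal E_2-\mathcal E_1$. Expanding the definitions gives
$$A=\mathcal D_2-\mathcal D_1+c_1\mathcal E_1+c_0\mathcal E_0+km(a+c+M), \tag{10}$$
$$B=\mathcal D_2-\mathcal D_3+(b+c-2\theta')\mathcal E_1+(m-1-b+2\theta')\mathcal E_2+mb\,p .$$
Define $e_\lambda=P_{\lambda^c}$. For $\nu=\lambda^c$ we have $y_i=-x_{k+1-i}(\lambda)$. Also $E_\lambda=S(x(\lambda))-S(x(\emptyset))$ and $A1=E_{(m^k)}$. Hence $Ae_\lambda=E_\lambda e_\lambda$.

**Lemma 3.** $\ Be_\lambda=\sum_rv_r(x(\lambda))\,(e_{\lambda+\varepsilon_r}-e_\lambda)$.

*Proof.* Modulo scalars, direct computation gives
$$[A,p]\equiv2H+(c_1+2\theta')p,$$
$$[A,H]+A\equiv2(\mathcal D_3-\mathcal D_2)+(2-c_1-2\theta')H+2c_1\mathcal E_2+2c_0\mathcal E_1 .$$
Therefore
$$B+\tfrac12A\equiv-\tfrac12[A,H]+(\tfrac12-b-\tau_0)H+mb\,p. \tag{11}$$

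Consider matrix entries from $P_\nu$ to $P_{\nu+\varepsilon_r}$. Taking the commutator with $A$ multiplies such an entry by $2y_r+1$. So the entry of $H$ is $y_r+\tau_0+m$ times that of $p$. The entry of $B$ is that of $p$ times
$$-(y_r+\tau_0+b)(y_r+\tau_0+m)+mb=-(y_r+\tau_0)(y_r+\tau_3).$$
By (8) it equals $v_r(y)$, and there are no other off-diagonal entries. Every polynomial in the image of $B$ vanishes at $w=0$, which determines the diagonal entry. Finally, the family $(v_r)$ is equivariant under signed permutations. ∎

Identify $\mathcal P^*$ with functions on $\Lambda$ by evaluation on the $e_\lambda$. Then
$$A^T=S+\text{const},\qquad B^T=L. \tag{12}$$

## 4. A rigid connection coefficient

The next lemma is a version for systems of Oshima's formula for the even and odd families [Os]; compare [OS]. We need its exact normalization, so we prove it. The method is Oshima's, with middle convolution in the form of [DR].

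**Lemma 4.** *Let $X$, $Y$ and $X+Y$ be diagonalizable $n\times n$ matrices with the following spectra.*

- *$X$ has eigenvalues $0<y_1<\dots<y_n=y$.*
- *$Y$ has eigenvalues $\rho,\eta,-\eta$, of multiplicities $1,\lfloor n/2\rfloor,\lfloor(n-1)/2\rfloor$.*
- *$X+Y$ has eigenvalues $\zeta,-\zeta$, of multiplicities $\lceil n/2\rceil,\lfloor n/2\rfloor$.*

*Assume $\eta-\zeta>0$ and $\eta+\zeta\notin\mathbb R$. If $Xe=ye$ and $\varphi Y=\rho\varphi$, then $\varphi\,\Phi(X,Y)e=\kappa\,\varphi e$, where*
$$\kappa=\frac{\gamma(\eta-\rho)\,\gamma(-\eta-\rho)}{\gamma(y+\eta-\zeta)\,\gamma\big(y+(-1)^n(\eta+\zeta)\big)}\prod_{j<n}\frac{\gamma(y-y_j)}{\gamma(y+y_j)} .$$

*Proof.* We use induction on $n$. For $n=1$ we have $y+\rho=\zeta$, so $\kappa=1$.

Let $n>1$. Taking traces gives $\rho+\eta=-\sum y_j$ for even $n$, and $\rho-\eta=\zeta-\eta-\sum y_j$ for odd $n$. Since $\eta$ is not real, $\rho\ne\pm\eta$. Put
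$$X_0=X-y_1,\quad Y_0=Y-\eta,\quad y_0=y-y_1,\quad\rho_0=\rho-\eta,\quad\nu=y_1+\eta-\zeta>0 .$$
The hypotheses and the trace relations show that $X_0+\nu$, $Y_0+\nu$ and $X_0+Y_0$ are invertible. Hence
$$\tilde X=\begin{pmatrix}X_0+\nu&Y_0\\0&0\end{pmatrix},\qquad\tilde Y=\begin{pmatrix}0&0\\X_0&Y_0+\nu\end{pmatrix}$$
and their sum are diagonalizable. The column $\tilde e=(e,0)$ is an eigenvector of $\tilde X$ with eigenvalue $y_0+\nu$. The row $\tilde\varphi=(\varphi X_0/(\rho_0+\nu),\varphi)$ is a left eigenvector of $\tilde Y$ with eigenvalue $\rho_0+\nu$. Their pairing is $\tilde\varphi\tilde e=\frac{y_0}{\rho_0+\nu}\varphi e$.

Take $\hbar>0$ small, and let $F\sim z^{\hbar y_0}e$ be the Frobenius solution for $(X_0,Y_0)$. Integration by parts shows that
$$\tilde F(z)=\int_0^z\Big(\frac{F(t)}t,\frac{F(t)}{t-1}\Big)(z-t)^{\hbar\nu}dt$$
solves the equation for $(\tilde X,\tilde Y)$. At $0$ its leading term is $\mathrm{Beta}(\hbar y_0,1+\hbar\nu)z^{\hbar(y_0+\nu)}\tilde e$. At $1$ the integral sends a term $(1-t)^{s-1}(g+\cdots)$ to
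$$\mathrm{Beta}(1+\hbar\nu,-s-\hbar\nu)\,(1-z)^{s+\hbar\nu}(g+\cdots)$$
plus a holomorphic function. Taking $s=\hbar\rho_0$ gives
$$\tilde\varphi\,\Phi(\tilde X,\tilde Y)\tilde e=\frac{y_0}{\rho_0+\nu}\,\frac{\gamma(y_0+\nu)\gamma(-\rho_0-\nu)}{\gamma(y_0)\gamma(-\rho_0)}\ \varphi\,\Phi(X,Y)e. \tag{13}$$

The pair $(\tilde X,\tilde Y)$ acts by the scalars $(\nu,0)$, $(0,\nu)$ and $(0,0)$ on the three subspaces
$$\ker X_0\oplus0,\qquad0\oplus\ker Y_0,\qquad\{(u,u):(X+Y)u=\zeta u\}.$$
Their sum has dimension $n+1$ and is killed by $\tilde\varphi$. On the quotient, counting eigenvalues shows that $\tilde X-\eta+\zeta$ and $\tilde Y-\nu/2+\eta$ satisfy the hypotheses in dimension $n-1$, with data
$$y_2,\dots,y_n,\qquad\rho'=\rho+\nu/2,\qquad\eta'=\nu/2-\eta,\qquad\zeta'=-\zeta-\nu/2 .$$
Here $\eta'-\zeta'=y_1$ and $\eta'+\zeta'=-(\eta+\zeta)$. Also $\eta'-\rho'=-\eta-\rho$ and $-\eta'-\rho'=-\rho_0-\nu$. Substituting the induction hypothesis in (13) gives the stated $\kappa$. ∎

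## 5. From the Racah operator to the $q$-Racah operator

In this section $\tau_0,\dots,\tau_3,\theta$ are independent indeterminates and $\hbar$ is formal. Let $\mathbb K$ be the field of rational functions in these parameters and $x_1,\dots,x_k$. Let $\mathbb F$ be the subfield invariant under all signed permutations of the $x_i$. Let $\mathbb E$ be the subfield invariant under those fixing $x_1$. Thus $[\mathbb E:\mathbb F]=2k$. Put
$$L_\hbar=\sum_rv_r^q(x)\Big(\frac{v_r^\gamma(x)}{v_{-r}^\gamma(x+\varepsilon_r)}T_r-1\Big).$$

**Proposition 5.** *On $\mathbb F[[\hbar]]$, the operator $\Phi(-S,-L)\,L_\hbar\,\Phi(-S,-L)^{-1}$ commutes with $L$.*

The proof adds an auxiliary point and applies the pentagon identity, as one does for Verlinde loop operators in conformal field theory. The extra residues come from the rational $C^\vee C_k$ Hecke algebra [Gr], in the presentation of [EGO].

### Step 1. Hecke operators

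For $0<i<k$ let $s_i$ interchange $x_i$ and $x_{i+1}$. Let $s_k:x_k\mapsto-x_k$ and $s_0:x_1\mapsto1-x_1$. The standard operators
$$\sigma_i=1+\frac{x_i-x_{i+1}+\theta}{x_i-x_{i+1}}(s_i-1)$$
represent the symmetric group and satisfy $x_{i+1}=\sigma_ix_i\sigma_i+\theta\sigma_i$. Let $\sigma_{ij}$ represent the transposition $(i\,j)$.

With $u=(\tau_0+\tau_1)/2$ and $u'=(\tau_2+\tau_3-1)/2$, put
$$U_k=u+\frac{(x_k+\tau_0)(x_k+\tau_1)}{2x_k}(s_k-1),\qquad U'_k=-x_k-U_k,$$
$$V_1=u'+\frac{(\tau_2-x_1)(\tau_3-x_1)}{1-2x_1}(s_0-1),\qquad V_1'=x_1-\tfrac12-V_1 .$$
The second line is obtained from the first by
$$x_i\mapsto\tfrac12-x_{k+1-i},\qquad(\tau_0,\tau_1)\mapsto(\tau_2-\tfrac12,\tau_3-\tfrac12). \tag{14}$$
One computes $U_k^2=u^2$ and $U_k'^2=(\tau_0-\tau_1)^2/4$, so all four squares are scalars.

Define $U_i,U_i',V_i,V_i'$ for all $i$ by conjugating with the $\sigma$'s. The relation between $x_i$ and $x_{i+1}$ gives
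$$x_i=-U_i-U_i'-\theta\sum_{j>i}\sigma_{ij}=\tfrac12+V_i+V_i'+\theta\sum_{j<i}\sigma_{ij}. \tag{15}$$

For distinct letters $P,Q\in\{U,U',V,V'\}$ and $i\ne j$ we claim
$$[P_i,Q_j]=0,\qquad[P_i,P_j+\theta\sigma_{ij}]=0. \tag{16}$$
To see this, use Noumi's operators [No, Sa]
$$\mathsf T=t+\frac{1-tX_{k-1}/X_k}{1-X_{k-1}/X_k}(s_{k-1}-1),\qquad\mathsf T'=-t_0t_1+\frac{(1-t_0X_k)(1-t_1X_k)}{1-X_k^2}(s_k-1).$$
They satisfy $(\mathsf T-t)(\mathsf T+1)=0$ and $[\mathsf T',\mathsf T\mathsf T'\mathsf T]=0$. Put $X_i=e^{\epsilon x_i}$, $t=e^{\epsilon\theta}$ and $t_j=e^{\epsilon\tau_j}$. Modulo $\epsilon^2$,
$$-\mathsf T'=1+\epsilon(U_k+u),\qquad-\mathsf T\mathsf T'\mathsf T=1+\epsilon(U_{k-1}+\theta\sigma_{k-1}+u+\theta).$$
Hence $[U_k,U_{k-1}+\theta\sigma_{k-1}]=0$. Since $x_{k-1}$ commutes with $U_k$ and $U'_k$, (15) gives the other relations among $U,U'$. Those among $V,V'$ follow by (14). The mixed relations hold because $U_k,U'_k$ and $V_1,V_1'$ involve different variables.

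### Step 2. The pentagon

Split the four letters into two pairs $\{P,P'\}$ and $\{Q,Q'\}$ in any way. By (15) we may define
$$\xi_i=-Q_i-Q_i'-\theta\sum_{j>i}\sigma_{ij}=\tfrac12+P_i+P_i'+\theta\sum_{j<i}\sigma_{ij},\qquad S_{QQ'}=\sum_i\xi_i^2 .$$
This operator has three properties.

- It commutes with every $\sigma_i$. Indeed $\sigma_i\xi_i=\xi_{i+1}\sigma_i-\theta$, and $\sigma_i$ commutes with $\xi_j$ for $j\ne i,i+1$.
- It commutes with all $Q_i,Q_i'$. Indeed $Q_k,Q_k'$ commute with $\xi_i$ for $i<k$ by (16), and with $\xi_k^2$ because their squares are scalars.
- $S_{QQ'}-P_1-P_1'$ commutes with $P_1,P_1'$. Indeed these commute with $\xi_i$ for $i>1$ and with $(\xi_1-\frac12)^2$.

We have $S_{UU'}=S$. Put $S'=S_{UV}$ and
$$t_{12}=V_1,\quad t_{13}=V_1',\quad t_{14}=U_1',\quad t_{23}=-S,\quad t_{34}=-S'.$$
Choose $t_{24}$ so that the six $t_{ij}$ sum to zero. They all commute with $\sigma_2,\dots,\sigma_{k-1}$, and with $U_k$ if $k\geq2$. So they preserve $\mathbb E$.

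Write $t_{ijl}=t_{ij}+t_{il}+t_{jl}$. We have shown that $[t_{12},t_{34}]=[t_{14},t_{23}]=0$, and that $t_{123}$ and $t_{134}$ commute with their summands. The remaining relations in (C) follow from
$$t_{24}=t_{13}-t_{123}-t_{134},\qquad t_{234}=-t_{12}-t_{13}-t_{14},\qquad t_{124}=-t_{13}-t_{23}-t_{34}.$$

Conjugate $t_{12}$ by the left side of (9). The second factor commutes with $t_{12}$, and the first commutes with $t_{34}$. So the result commutes with $t_{34}$.

Now put
$$N=-x_1-U_1'=U_1+\theta\sum_{j>1}\sigma_{1j}.$$
Then $t_{24}+t_{34}=N+S+\frac12$, and $S$ commutes with $x_1$ and $N$. Also $t_{23}=t_{123}+\frac12-x_1$. Using the right side of (9), we conclude that
$$\Phi(-S,-S')\,\Theta\,\Phi(-S,-S')^{-1}\ \text{ commutes with }S', \tag{17}$$
where
$$\Theta=\Phi(x_1,N)\,\Phi(\tfrac12-x_1,V_1)^{-1}\,(V_1+u')\,\Phi(\tfrac12-x_1,V_1)\,\Phi(x_1,N)^{-1}.$$

### Step 3. The operator $N$ on $\mathbb E$

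The operators $x_1$, $U_1'$ and $N$ are $\mathbb F$-linear on $\mathbb E$. Put $\Sigma=1+\sum_{j>1}\sigma_{1j}$. On $\mathbb E$ we have $\Sigma^2=k\Sigma$ and $U_1\Sigma=U_1+u(\Sigma-1)$. Expanding gives
$$(N+u)(N-u+\theta)=\theta\varphi,\qquad\varphi:=\Sigma\big(U_1+u+\theta(k-1)\big).$$
The image of $\varphi$ is symmetric and lies in $\mathbb E$, so it lies in $\mathbb F$. (For $k=1$ use $U_1^2=u^2$.)

It follows that $N$ is diagonalizable. Its eigenvalue $u+\theta(k-1)$ is simple, with eigenspace $\mathbb F$ and left eigenvector $\varphi$. Its other eigenvalues are among $-u$ and $u-\theta$. Since $\operatorname{tr}x_1=0$, the trace $\operatorname{tr}N=-\operatorname{tr}U_1'$ is an integer multiple of $(\tau_0-\tau_1)/2$. As the parameters are independent, $-u$ and $u-\theta$ have multiplicities $k$ and $k-1$, and $\operatorname{tr}U_1'=0$.

For $g\in\mathbb E$, let $g_{(r)}$ be its conjugate under a signed permutation taking $x_1$ to $x_r$. Put $\operatorname{Tr}g=\sum_rg_{(r)}$ and
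$$D^f=\frac{f(\tau_0-x_1)f(\tau_1-x_1)}{f(-2x_1)}\prod_{r\ne\pm1}\frac{f(x_r-x_1+\theta)}{f(x_r-x_1)},\qquad d^f=\frac{f(x_1-1+\tau_2)f(x_1-1+\tau_3)}{f(2x_1-1)} .$$
Then
$$D^f\,s_0(d^f)=v^f_{-1}(x),\qquad s_0(D^f)\,d^f=v^f_1(x-\varepsilon_1). \tag{18}$$

We claim that $\varphi(g)=\operatorname{Tr}(Dg)$. Every $\mathbb F$-linear functional on $\mathbb E$ is the trace against some element, so it suffices to compare coefficients of $g_{(-1)}$.

Up to a multiplication operator, $\theta\varphi=x_1U_1'+U_1'x_1-\theta U_1'$. So the coefficient of $g_{(-1)}$ in $\varphi(g)$ is minus its coefficient in
$$U_1'g=\sigma_1\cdots\sigma_{k-1}U_k'\sigma_{k-1}\cdots\sigma_1g .$$
Only the term taking the reflection from every factor sends $x_1$ to $-x_1$. Its coefficient is
$$-\frac{(x_1+\tau_0)(x_1+\tau_1)}{2x_1}\prod_{r\ne\pm1}\frac{x_1+x_r+\theta}{x_1+x_r}=-D_{(-1)} .$$
This proves the claim.

By Step 2, $S'$ preserves $\mathbb F$. For $g\in\mathbb F$, averaging $S'g$ over the symmetric group gives
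$$S'g=\frac1k\,\Sigma\sum_i\big(U_1+V_1+\theta(k-i)\big)^2g=\varphi(V_1g)+\text{const}\cdot g .$$
By (18), therefore,
$$S'|_{\mathbb F}=L+\text{const}. \tag{19}$$

### Step 4. Computing $\varphi\Theta$ on $\mathbb F$

Write $\doteq$ for equality up to an invertible series in $\hbar$ independent of $x$. In the coordinates $g_{(r)}$, the operator $x_1$ is diagonal. Apply Lemma 4 to $X=x_1-\theta/2$ and $Y=N+\theta/2$, with
$$n=2k,\qquad y=x_r-\theta/2,\qquad\eta-\zeta=\theta/2-\tau_0,\qquad\eta+\zeta=\theta/2-\tau_1 .$$
Its hypotheses hold on a Zariski dense set: take $x$ real with $x_r$ largest, $\tau_0\ll\theta\ll0$, and $\tau_1\notin\mathbb R$. Each coefficient of $\hbar$ in its conclusion is a rational identity, so the conclusion holds identically. It gives $\kappa\doteq1/D^{\bar\gamma}_{(r)}$, with the same constant for all $r$.

Since $D/D^{\bar\gamma}=D^qD^\gamma$, we get the first formula below. The second follows by applying the lemma to the transposed matrices and replacing $\hbar$ by $-\hbar$.
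$$\varphi\,\Phi(x_1,N)g\doteq\operatorname{Tr}(D^qD^\gamma g)\quad(g\in\mathbb E),\qquad\Phi(x_1,N)^{-1}g\doteq g/D^\gamma\quad(g\in\mathbb F). \tag{20}$$
Composing them shows that $\operatorname{Tr}D^q$ is independent of $x$.

The case $k=1$ of (20), transported by (14), shows that $d^q+s_0(d^q)$ is independent of $x$ and that
$$\Phi(\tfrac12-x_1,V_1)^{-1}(V_1+u')\,\Phi(\tfrac12-x_1,V_1)\doteq\frac1{d^\gamma}(1+s_0)\,d^qd^\gamma .$$
For $g\in\mathbb F$ we have $s_0g=T_{-1}g$. Hence, by (18) and (20),
$$\varphi\Theta g\doteq\operatorname{Tr}\Big(D^qd^q\,g+v^q_{-1}(x)\frac{v^\gamma_{-1}(x)}{v_1^\gamma(x-\varepsilon_1)}T_{-1}g\Big)=L_\hbar g+\text{const}\cdot g .$$

The operator $\varphi$ is a polynomial in $N$, so it commutes with $S$ and $S'$. Multiply (17) by $\varphi$, restrict to $\mathbb F[[\hbar]]$, and use (19). This proves Proposition 5. ∎

## 6. Proof of Theorem 1

Take $a,b,c,\theta$ generic and $\hbar$ small. Write $\Phi(A,B)e_\lambda=\sum_\mu C_{\lambda\mu}e'_\mu$. Then
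$$I_\lambda=\sum_\mu\mathcal C_{\lambda\mu}J_\mu,\qquad\mathcal C=W^\gamma C(\hat W^\gamma)^{-1}.$$

**The matrix up to a scalar.** No denominator of any $v_r$ vanishes on $x(\emptyset)+\mathbb Z^k$. In each order in $\hbar$, the coefficient of $T_r$ in $L_\hbar$ is $v_r$ times a polynomial. Every function on $\Lambda$ is the restriction of an invariant polynomial. Hence Proposition 5 restricts to functions on $\Lambda$.

There $L_\hbar=(W^\gamma)^{-1}L^qW^\gamma$ by (4), and $\Phi(-S,-L)^{-1}=\Phi(A,B)^T$ by (12). Since $L=B^T$ has simple spectrum, $\Phi(A,B)^T$ carries its eigenvectors to eigenvectors of $L_\hbar$.

So the column $\mu$ of $\mathcal C$ is an eigenvector of $L^q$, with eigenvalue tending to $\hat E_\mu$ as $\hbar\to0$. By (A), $\mathcal C=R\Delta$ with $\Delta$ diagonal.

The map $\Psi(z)\mapsto\iota\Psi(1-z)$ interchanges (2) with its hatted version. Thus $\mathcal C^{-1}=\hat{\mathcal C}=R^T\hat\Delta$. Comparing with (7) gives $\hat\Delta R\Delta=W^qR\hat W^q$. The row $\emptyset$ of $R$ consists of ones, so
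$$\mathcal C=K\,R\,\hat W^q,\qquad K\hat K=1, \tag{21}$$
for a scalar $K$. It remains to show that $K=(-1)^{km}$.

**The case $c=0$.** The image of $B$ vanishes at $w=0$, so $e'_\mu(0)=0$ for $\mu\ne\emptyset$. Therefore
$$K=\frac{(\Phi(A,B)e_\emptyset)(0)}{e'_\emptyset(0)}\cdot\frac{W^\gamma_\emptyset}{\hat W^\gamma_\emptyset\,\hat W^q_\emptyset}. \tag{22}$$
This is a power series in $\hbar$ with coefficients rational in $a,b,c,\theta$.

At $c=0$, substitution shows that $A$ and $B$ both kill $\prod_i(1-w_i)^m$. This polynomial is then $e_\emptyset=(-1)^{km}e'_\emptyset$. Also $W^f_\emptyset=1$. So $K$ is regular at $c=0$ and equals $(-1)^{km}$ there.

**The case $\hbar=0$.** Let $K_0$ be the constant term of $K$. By (22), $K_0=1/(e'_\emptyset(0)\hat W_\emptyset)$ is independent of $a$. Putting $a=b$ in $K_0\hat K_0=1$ gives $K_0^2=1$. So $K_0$ is constant, and equals $(-1)^{km}$.

**The general case.** Since $\det\Phi=1$, the determinant of $C$ is independent of $\hbar$. By (7), $(\det R)^{-2}=\det W^q\det\hat W^q$. Put $h=\gamma/\bar\gamma$, so that $[u]\gamma(u)^2=u\,h(u)$. Taking squared determinants in (21) gives
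$$(K/K_0)^{2|\Lambda|}=\prod_{\lambda\in\Lambda}W^h_\lambda\big/\hat W^h_\lambda. \tag{23}$$

In (3), the parameters $\tau_2,\tau_3$ contribute
$$\prod_{\square\in\lambda}\frac{f(c+\chi)\,f(a+b+c+M+\chi)}{f(-a-\chi)\,f(b+M-\chi)} .$$
We have $h(-u)=1/h(u)$, and rotating the rectangle sends $\chi$ to $M-\chi$. Hence
$$W^h_\lambda=H_\lambda\prod_{\square\in\lambda}h(c+\chi)\,h(a+b+c+M+\chi)\prod_{\square\in(m^k)\setminus\lambda}h(-a-\chi)\prod_{\square\in(m^k)\setminus\lambda^c}h(-b-\chi),$$
where $H_\lambda$ depends on $a,b,c$ only through $a+c$.

The map $\lambda\mapsto\lambda^c$ is an involution of $\Lambda$. So the product over $\lambda$ of the factors after $H_\lambda$ is symmetric in $a,b$, and it cancels in (23). Thus $K/K_0$, a series with constant term 1, depends on $a,b,c$ only through $a+c$ and $b+c$. We may therefore replace $(a,b,c)$ by $(a+c,b+c,0)$, where $K/K_0=1$. Hence $K=(-1)^{km}$.

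**Continuation.** Both sides of the theorem are meromorphic in all parameters, so the identity holds generically. For fixed $\theta>0$ and generic $a,b,c,\hbar$, the weights and the normalized Jacobi and Koornwinder polynomials are regular. So are $G_0$ and $G_1$, since no two local exponents differ by a nonzero integer. The identity therefore holds there too. ∎

## 7. Proof of Theorem 2

Let $\mathcal J$ be the Jordan algebra, with product $\circ$, unit $1$ and trace form $(\cdot|\cdot)$. We write the quadratic representation as $v\mapsto xvx$; see [FK]. In case (ii), $\mathcal J=\mathrm{Mat}_k(\mathbb C)$.

For generic $\ell$, the irreducible module of highest weight $-\ell\omega$ is $\mathbb C[\mathcal J]$. The positive nilradical acts by constant vector fields. The Levi factor acts by linear vector fields plus a character. The negative nilradical acts by the operators $-(xvx|\partial)-\ell(x|v)$.

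Singular vectors in the triple tensor product are translation invariant, so they are polynomials $F(P,Q)$ in $P=x_z-x_1$ and $Q=x_z-x_0$. The operator $\Omega_{z1}$ commutes with translations, so its coefficients can be read off at $x_1=0$. This gives
$$\Omega_{z1}=\big(P(\partial_P+\partial_Q)P\,\big|\,\partial_P\big)+\ell_1(P|\partial_P+\partial_Q)+\ell_z(P|\partial_P), \tag{24}$$
where all derivatives act on $F$ only. For $\Omega_{z0}$, interchange $P,Q$ and replace $\ell_1$ by $\ell_0$.

**Case (i).** The polynomial $\det$ has weight $-2\omega$. So the singular vectors in question are the $F$ that transform like $\det^m$ under the connected structure group. These are
$$F=\det(Q)^m\,p(w),\qquad p\in\mathcal P,$$
where the $w_i$ are the roots of $\det(P-wQ)$. Indeed, restriction to diagonal elements forces $p\in\mathcal P$. Conversely, each $p\in\mathcal P$ has degree at most $m$ in the elementary symmetric functions, so $F$ is a polynomial. Interchanging $P,Q$ acts as $\iota$. It therefore suffices to show $\Omega_{z1}=B$.

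Put $f(P)=F(P,1)$. Equivariance gives $\partial_QF=mf\cdot1-P\circ\partial f$ at $Q=1$. Insert this in (24) and evaluate at $P=\sum w_ic_i$, where $(c_i)$ is a Jordan frame.

On the $d$-dimensional Peirce space $\mathcal J_{ij}$, the maps $v\mapsto PvP$ and $v\mapsto P\circ v$ and the Hessian of $f$ are the scalars
$$w_iw_j,\qquad\frac{w_i+w_j}2,\qquad\frac{\partial_ip-\partial_jp}{w_i-w_j}.$$
A unit vector $v\in\mathcal J_{ij}$ has $v\circ v=(c_i+c_j)/2$. We obtain
$$\begin{aligned}\Omega_{z1}={}&\sum_iw_i^2(1-w_i)\partial_i^2+\frac d2\sum_{i\ne j}w_iw_j\Big(\frac{2-w_i-w_j}{w_i-w_j}-1\Big)\partial_i\\&+(m-1-\ell_1)\mathcal E_2+(\ell_1+\ell_z)\mathcal E_1+m\ell_1\sum_iw_i .\end{aligned} \tag{25}$$
This is $B$ with $\theta=d/2$, $b=\ell_1$ and $c=\ell_z$.

**Case (ii).** We use the device of Etingof and Kirillov [EK]. Put $m'=m+(k-1)n$. The prescribed weight has row degrees $(m,m+kn,\dots,m+kn)$ and all column degrees $m'$. So the singular vectors are the coefficients of $v_1^{kn}$ in the polynomials $F(P,Q,v)$, $v\in\mathbb C^k$, satisfying
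$$F(gPh,gQh,gv)=\det(g)^{m'+n}\det(h)^{m'}F(P,Q,v).$$

Let $\delta=\det(v,Pv,\dots,P^{k-1}v)$. Conjugating $(P,v)$ to companion form shows that $f:=F(P,1,v)=\delta^np(w)$, with $p$ a symmetric polynomial.

For diagonal $P$ we have $\delta=\pm\prod v_i\prod_{i<j}(w_i-w_j)$. Hence the rational function $F$ determined by $p$ has order $m'-(k-1)n-\deg_{w_1}p$ along $\det Q=0$. It is a polynomial exactly when $p\in\mathcal P$. Interchanging $P,Q$ acts as $\pm\iota$.

Equivariance in $h$ gives $\partial_QF=m'f\cdot1-(\partial f)P$ at $Q=1$. At diagonal $P$, (24) becomes
$$\sum_{i,j}w_iw_j(1-w_j)\frac{\partial^2}{\partial P_{ij}\partial P_{ji}}+\sum_i\big((m'-\ell_1)w_i+\ell_1+\ell_z-\operatorname{tr}P\big)w_i\frac{\partial}{\partial P_{ii}}+m'\ell_1\operatorname{tr}P .$$
There $\partial p/\partial P_{ij}=0$ for $i\ne j$. By the Leibniz rule, the operator induced on $p$ is the sum of (25) with $(d,m)$ replaced by $(2,m')$, a multiplication operator, and
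$$2n\sum_{i\ne j}\frac{w_i^2(1-w_i)}{w_i-w_j}\partial_i=2n\sum_{i\ne j}\frac{w_j(1-w_i)}{w_i-w_j}\vartheta_i+2n(k-1)\sum_i(1-w_i)\vartheta_i .$$
The derivative terms are those of $B$ with the stated parameters. So $\Omega_{z1}-B$ is multiplication by a rational function. It preserves the finite-dimensional space $\mathcal P$, so the function is constant. ∎

## 8. Consequences

**The connection between $0$ and $\infty$.** Consider the substitution $w_i\mapsto1-w_i$ together with $a\leftrightarrow c$. By (10) it fixes $A$. By (11) it sends $B$ to $-A-B$ plus a scalar. Combined with $z\mapsto z/(z-1)$ and multiplication by a power of $1-z$, it preserves (2), fixes $0$, and interchanges $1$ and $\infty$. So Theorem 1 with $a\leftrightarrow c$ connects the corresponding bases at $0$ and $\infty$. This extends [M1, Theorem 2.8].

**The invariant Hermitian form.** For generic real parameters $R$ is real, by (A). Theorem 1 and (7) give
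$$\sum_\lambda W^q_\lambda\,I_\lambda\otimes\overline{I_\lambda}=\sum_\mu\hat W^q_\mu\,J_\mu\otimes\overline{J_\mu}.$$
The left side is single-valued around $0$, and the right side is single-valued around $1$. So this form is monodromy invariant. It is the rank $k$ analogue of the Dotsenko–Fateev correlation function [M1, (1.9)].

**Mimachi's formula.** Let $k=1$. The coefficient of $v_0\otimes f^mv_z\otimes v_1$ in $\mathbf v(t)$ is $\prod(t_i-z)^{-1}$. So, up to a constant, the value of (5) at $w=1$ is the integral (1) with
$$g=2\hbar,\qquad a_0=\hbar a,\qquad b_0=\hbar b,\qquad c_0=\hbar c-1 .$$
The Chu–Vandermonde sum gives $e_j(1)=\prod_{n=j}^{m-1}\frac{c+n}{-a-n}$.

Compare $W_j^\gamma e_j(1)$ with the Selberg constants in [M1, Proposition 2.1], whose first factor should read $S_j(a_0+1,c_0+1,g/2)$, as its proof shows. Mimachi's two bases are then $N_jI_j|_{w=1}$ and $\hat N_jJ_j|_{w=1}$, where
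$$N_j=\frac{N_*}{[j]!\,[m-j]!}\prod_{n=j}^{m-1}\frac{[a+n]}{[a+b+c+m-1+n]}.$$
Here $[j]!=[1]\cdots[j]$, and $N_*$ is independent of $j$ and symmetric in $a,b$. In these bases Theorem 1 gives the coefficients
$$\frac{(-1)^m[m]!}{[i]!\,[m-i]!}\ \frac{[b+c+2j-1]\prod_{n=0}^{m-1}[a+n]}{\prod_{n=j}^{m+j}[b+c+n-1]}\ \prod_{n=0}^{i-1}\frac{[a+b+c+m-1+n]}{[a+n]}\ \prod_{n=0}^{j-1}\frac{[c+n]}{[a+m-1-n]}\ R_{ij},$$
with
$$R_{ij}={}_4\varphi_3\!\left(\begin{matrix}q^{-i},\ q^{a+c+i-1},\ q^{-j},\ q^{b+c+j-1}\\ q^{c},\ q^{-m},\ q^{a+b+c+m-1}\end{matrix};q,q\right).$$
This is [M1, Theorem 2.3].

## References

[Ad] S. Adachi, *Asymptotic analysis of the confluent Dotsenko–Fateev system*, arXiv:2610.16970.

[AMS] V. Alekseev, An. Morozov, A. Sleptsov, *Multiplicity-free $U_q(sl_N)$ 6-j symbols: relations, asymptotics, symmetries*, arXiv:1912.13325.

[BBM] P. Belkale, P. Brosnan, S. Mukhopadhyay, *Hyperplane arrangements and tensor product invariants*, arXiv:1611.01861.

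[DF] V. Dotsenko, V. Fateev, *Conformal algebra and multipoint correlation functions in 2D statistical models*, Nucl. Phys. B 240 (1984).

[DR] M. Dettweiler, S. Reiter, *Middle convolution of Fuchsian systems and the construction of rigid differential systems*, J. Algebra 318 (2007).

[Dr] V. Drinfeld, *On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$*, Leningrad Math. J. 2 (1991).

[EGO] P. Etingof, W. L. Gan, A. Oblomkov, *Generalized double affine Hecke algebras of higher rank*, J. reine angew. Math. 600 (2006).

[EK] P. Etingof, A. Kirillov Jr., *Macdonald's polynomials and representations of quantum groups*, Math. Res. Lett. 1 (1994).

[FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford, 1994.

[FR] P. Forrester, E. Rains, *A Fuchsian matrix differential equation for Selberg correlation integrals*, arXiv:1011.1654.

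[GIV] V. Genest, P. Iliev, L. Vinet, *Coupling coefficients of $su_q(1,1)$ and multivariate $q$-Racah polynomials*, arXiv:1702.04626.

[Gr] W. Groenevelt, *Multivariable Wilson polynomials and degenerate Hecke algebras*, arXiv:0710.3078.

[Ki] A. Kirillov Jr., *On an inner product in modular tensor categories*, J. Amer. Math. Soc. 9 (1996).

[Ko] T. Koornwinder, *Askey–Wilson polynomials for root systems of type BC*, Contemp. Math. 138 (1992).

[M1] K. Mimachi, *The connection problem associated with a Selberg type integral and the $q$-Racah polynomials*, arXiv:0710.2167.

[M2] K. Mimachi, *The irreducibility of the monodromy representation associated with the Dotsenko–Fateev equation*, Comm. Math. Phys. 405 (2024), 71.

[MMS] A. Mironov, A. Morozov, A. Sleptsov, *On $6j$-symbols for symmetric representations of $U_q(\mathfrak{su}_N)$*, arXiv:1709.02290.

[Mo] A. Morozov, *Generalized hypergeometric series for Racah matrices in rectangular representations*, arXiv:1712.03647.

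[No] M. Noumi, *Macdonald–Koornwinder polynomials and affine Hecke rings*, RIMS Kôkyûroku 919 (1995).

[Os] T. Oshima, *Fractional Calculus of Weyl Algebra and Fuchsian Differential Equations*, MSJ Memoirs 28 (2012).

[OS] T. Oshima, N. Shimeno, *Heckman–Opdam hypergeometric functions and their specializations*, RIMS Kôkyûroku Bessatsu B20 (2010).

[Sa] S. Sahi, *Nonsymmetric Koornwinder polynomials and duality*, Ann. of Math. 150 (1999).

[SV] V. Schechtman, A. Varchenko, *Arrangements of hyperplanes and Lie algebra homology*, Invent. Math. 106 (1991).

[Va] A. Varchenko, *Multidimensional Hypergeometric Functions and Representation Theory of Lie Algebras and Quantum Groups*, World Scientific, 1995.

[vD1] J. F. van Diejen, *Properties of some families of hypergeometric orthogonal polynomials in several variables*, Trans. Amer. Math. Soc. 351 (1999).

[vD2] J. F. van Diejen, *On certain multiple Bailey, Rogers and Dougall type summation formulas*, Publ. RIMS 33 (1997).

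[vDS] J. F. van Diejen, J. Stokman, *Multivariable $q$-Racah polynomials*, Duke Math. J. 91 (1998).
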